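\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Universal differentiability in the Heisenberg group]{A Short Proof that the Heisenberg Group Contains a Null Universal Differentiability Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinamonti and Speight proved that some Lebesgue null subset of $\Hn$ contains a point of Pansu differentiability of every real-valued Lipschitz function. We give a short, self-contained proof. Maximizing directional derivatives over a decreasing sequence of $G_\delta$ sets yields an upper bound for the directional derivatives near a point common to these sets. We integrate the bound along a broken line and obtain differentiability from the Hardy--Littlewood maximal theorem.
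\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^m$ can fail to be differentiable only on a null set. Pansu \cite{Pan89} proved the same in Carnot groups, of which the Heisenberg groups $\Hn$ are the basic non-Euclidean examples. It is natural to ask whether, conversely, every null set is contained in the non-differentiability set of some real-valued Lipschitz function.

On the line this is so \cite{Zah46}. In $\R^m$, $m\geq 2$, Preiss \cite{Pre90} found a null set in which every real-valued Lipschitz function has a point of differentiability. Sets with this property are called \emph{universal differentiability sets}, and Dor\'e and Maleva \cite{DM11, DM12} showed that they can be compact and of Hausdorff dimension one. Preiss's example came from his theorem on Fr\'echet differentiability in Banach spaces. That theorem was later reproved by a different iteration \cite{LP00} and by a variational principle \cite{LPT10, LPT12}.

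Pinamonti and Speight \cite{PS17} proved that $\Hn$ contains a null universal differentiability set. Their result was extended to all Carnot groups of step two in \cite{LPS19} and to some groups of higher step in \cite{PS20}. These papers use the same two-part argument. An algorithm adapted from \cite{DM11} produces an `almost maximal' directional derivative, and a mean value lemma from \cite{Pre90} shows, by contradiction, that almost maximality forces differentiability.

Here we give a much shorter proof of the theorem of \cite{PS17} (Theorem \ref{main}). The outline is still that of Preiss: we work in a $G_\delta$ set containing the rational segments, maximize a linearly perturbed directional derivative under constraints on difference quotients, and test maximality by bending a line. The simplification comes from expressing almost maximality as the single inequality \eqref{almostmax}, which is easy both to obtain and to use. Apart from basic facts recalled in Section \ref{prelim}, we rely only on two classical results on the real line: Lebesgue's differentiation theorem for Lipschitz functions and the Hardy--Littlewood maximal theorem.

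In Section \ref{curves} we fix the null set and prove two elementary lemmas about broken lines. They are versions of \cite[Lemmas 5.1 and 4.2]{PS17}, and the formula joining two points by two segments is taken from \cite[Lemma 3.4]{PS17}.

In Section \ref{differentiability} we deduce differentiability from \eqref{almostmax} by integrating it along one broken line. We need no mean value lemma, no second comparison curve and no sharp estimate of lengths. Maximal inequalities have been used before to control difference quotients in this subject; see \cite{LPT12, PrS15}.

In Section \ref{construction} we obtain \eqref{almostmax}. In \cite{DM11, PS17}, the error allowed in the difference quotients of a competitor depends on how much it improves the derivative, and much work goes into showing that the classes of competitors are nested. We instead allow the fixed error $2^{-k}$ at stage $k$ and simply intersect the constraints. A point which first violates the $k$th constraint was still a competitor at stage $k$, so it can improve the derivative only very slightly. This observation gives \eqref{almostmax}. To make the directions converge we use quadratic penalties, as in the Borwein--Preiss variational principle \cite{BP87}. On the unit sphere these amount to the linear perturbations of \cite{DM11, PS17}.

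\section{Preliminaries}\label{prelim}

We refer to \cite{CDPT07} for background. For $w=(w_1,w_2)\in\R^n\times\R^n$ put $w^\perp=(-w_2,w_1)$, so that $|w^\perp|=|w|$ and $\langle w^\perp,w\rangle=0$.

\begin{definition}
The Heisenberg group $\Hn$ is $\R^{2n}\times\R$ with the product
\[(w,z)\cdot(w',z')=(w+w',\,z+z'-2\langle w^\perp,w'\rangle).\]
The dilations are the automorphisms $\delta_r(w,z)=(rw,r^2z)$, $r>0$, and the horizontal projection is $p(w,z)=w$.
\end{definition}

We identify $v\in\R^{2n}$ with $(v,0)\in\Hn$. The curve $t\mapsto x\cdot tv$ is the \emph{horizontal line} through $x$ with velocity $v$, and its restrictions to compact intervals are \emph{horizontal segments}. These are straight segments in $\R^{2n+1}$. A \emph{broken line} is a concatenation of finitely many pieces of horizontal lines. A point is \emph{rational} if it lies in $\mathbb{Q}^{2n+1}$.

\begin{definition}
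An absolutely continuous curve $\gamma=(w,z)$ is \emph{horizontal} if $z'=-2\langle w^\perp,w'\rangle$ almost everywhere. Its velocity is $\dot\gamma:=w'$ and its length is $\int|\dot\gamma|$. The Carnot--Carath\'eodory distance $d(x,y)$ is the infimum of the lengths of horizontal curves from $x$ to $y$.
\end{definition}

Broken lines are horizontal. The distance $d$ is left invariant, is multiplied by $r$ under $\delta_r$, and satisfies
\begin{equation}\label{ballbox}
\max\{|w|,\sqrt{|z|}\}\leq d(0,(w,z))\leq |w|+2\sqrt{|z|}.
\end{equation}
For the lower bound, integrate $|z'|\leq 2|w||w'|$ along a curve from $0$. For the upper bound, note that the four segments with increments $v,v^\perp,-v,-v^\perp$ lead from $0$ to $(0,-4|v|^2)$. In particular $d$ induces the Euclidean topology and closed balls are compact. The word `Lipschitz' for functions on $\Hn$ always refers to $d$.

\begin{definition}
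A map $L\colon\Hn\to\R$ is \emph{$\mathbb{H}$-linear} if it is a group homomorphism and $L\circ\delta_r=rL$ for all $r>0$. A function $f\colon\Hn\to\R$ is \emph{Pansu differentiable} at $x$ if, for some $\mathbb{H}$-linear $L$,
\[f(y)-f(x)-L(x^{-1}\cdot y)=o(d(x,y))\qquad\text{as }y\to x.\]
\end{definition}

For $\xi\in\R^{2n}$, the map $x\mapsto\langle\xi,p(x)\rangle$ is $\mathbb{H}$-linear and $|\xi|$-Lipschitz. We write
\[\partial_vf(x)=\lim_{t\to0}\frac{f(x\cdot tv)-f(x)}{t}\]
when this two-sided limit exists.

For $h\in L^4(\R)$, let $Mh(\tau)$ be the supremum of the averages of $|h|$ over nondegenerate compact intervals containing $\tau$. The Hardy--Littlewood maximal theorem \cite[Chapter I, Theorem 1]{Ste70} gives an absolute constant $C_M\geq1$ such that
\begin{equation}\label{HL}
\int_\R(Mh)^4\leq C_M\int_\R h^4.
\end{equation}

The result to be proved is the following.

\begin{theorem}[Pinamonti--Speight]\label{main}
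For each $n\geq 1$, there is a Lebesgue null set $N\subset\Hn$ in which every Lipschitz function $f\colon\Hn\to\R$ has a point of Pansu differentiability. In fact, any $G_\delta$ set containing all horizontal segments with rational endpoints contains such a point for every $f$.
\end{theorem}

\section{The null set and broken lines}\label{curves}

There are countably many horizontal segments with rational endpoints. Their union is Lebesgue null, so by outer regularity it lies in a null $G_\delta$ set. It therefore suffices to prove the second sentence of Theorem \ref{main}.

\begin{notation}
From now on $N=\bigcap_{k\geq1}U_k$, with each $U_k$ open, is a set containing all horizontal segments with rational endpoints. Given a Lipschitz function $f$ and a set $A\subset\Hn$, put
\[D^f(A)=\{(x,v)\in A\times\R^{2n}\colon |v|=1 \text{ and }\partial_vf(x)\text{ exists}\}.\]
\end{notation}

The set $D^f(N)$ is nonempty, because $f$ is differentiable almost everywhere along each horizontal segment in $N$.

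Our first lemma compares a broken line with a horizontal line of similar velocity. Bounds on $\dot\gamma$ are understood to hold away from the corners.

\begin{lemma}\label{drift}
Let $|e|=1$ and $0\leq\Delta\leq1$. If $\gamma\colon\R\to\Hn$ is a broken line with $|\dot\gamma-e|\leq\Delta$, then
\[d(\gamma(\tau)\cdot te,\gamma(\tau+t))\leq6\sqrt\Delta\,|t|\qquad\text{for all }\tau,t\in\R.\]
\end{lemma}

\begin{proof}
We may assume $\tau=0$ and $\gamma(0)=0$. Write $\gamma=(w,z)$. Then $|w-te|\leq\Delta|t|$, so $|w-tw'|\leq2\Delta|t|$. Since $|w'|\leq2$, we get
\[|z'|=2|\langle(w-tw')^\perp,w'\rangle|\leq8\Delta|t|,\]
and hence $|z|\leq4\Delta t^2$. Thus the last coordinate of
\[(te)^{-1}\cdot\gamma(t)=(w-te,\ z+2t\langle e^\perp,w-te\rangle)\]
has absolute value at most $6\Delta t^2$. Now apply \eqref{ballbox}, using $1+2\sqrt6\leq6$.
\end{proof}

Next we bend a horizontal line through a nearby rational point.

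\begin{lemma}\label{bend}
Let $x\in\Hn$, $|e|=1$, $0<\Delta\leq1/10$ and $0<s<S$. If $y$ is rational and $d(x,y)\leq\Delta s$, then there is a broken line $\gamma\colon\R\to\Hn$ such that:
\begin{enumerate}
\item $\gamma(0)=y$, and $\gamma(t)=x\cdot te$ for $|t|\geq S$,
\item $\gamma([-s,s])\subset N$,
\item $|\dot\gamma-e|\leq5\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\neq0$ the group law gives
\[(w,z)=\tfrac12v_+\cdot\tfrac12v_-,\qquad\text{where } v_\pm=w\pm\frac{z}{|w|^2}\,w^\perp.\]
Given $T>0$ and points $y_0,y_1$ with $p(y_0)\neq p(y_1)$, apply this to $(w,z)=\delta_{1/T}(y_0^{-1}\cdot y_1)$. Moving for time $T/2$ with velocity $v_+$ and then for time $T/2$ with velocity $v_-$ takes us from $y_0$ to $y_1$. Call this curve a \emph{link}. Its velocities depend continuously on $y_0,y_1$ and satisfy
\[|v_\pm-e|\leq|w-e|+|z|/|w|.\]
Its corner $y_0\cdot\frac T2v_+$ does not depend on $T$ and is rational if $y_0,y_1$ are. So a link with rational endpoints lies in $N$.

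Assign to the times $-S,-s,0,s,S$ the points
\[x\cdot(-Se),\quad x\cdot(-se),\quad y,\quad x\cdot se,\quad x\cdot Se,\]
and join consecutive points by links. The two outer links have velocity $e$. For the two inner links, $(w,z)$ equals $e\cdot\eta$ or $\eta^{-1}\cdot e$, where $\eta=\delta_{1/s}(x^{-1}\cdot y)$. Since $d(0,\eta)\leq\Delta$, \eqref{ballbox} gives $|w-e|\leq\Delta$ and $|z|\leq\Delta^2+2\Delta$. Hence their velocities are within $4\Delta$ of $e$.

Now replace the two points $x\cdot(\pm se)$ by rational points, so close to them that the velocities of all four links stay within $5\Delta$ of $e$. The inner links then lie in $N$. Extend the curve by $x\cdot te$ for $|t|\geq S$.
\end{proof}

\section{From almost maximality to Pansu differentiability}\label{differentiability}

We formulate almost maximality for a function $u$ from which the expected derivative has already been subtracted. Fix the absolute constant
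\[c=(48\cdot6^3\,C_M)^{-1}.\]

\begin{definition}\label{defmax}
Let $u\colon\Hn\to\R$ be Lipschitz, and let $(x_*,e)\in D^u(N)$ satisfy $\partial_eu(x_*)=0$. For $r>0$ put
\[\rho_r(x)=\sup_{0<|t|\leq r}\frac{|u(x\cdot te)-u(x)|}{|t|}.\]
We call $(x_*,e)$ \emph{almost maximal} for $u$ if, for all $r,\varepsilon>0$, there is a neighbourhood $W$ of $x_*$ such that
\begin{equation}\label{almostmax}
\partial_vu(x)\leq|v-e|^2+c\,\rho_r(x)^4+\varepsilon\qquad\text{for all }(x,v)\in D^u(N\cap W).
\end{equation}
\end{definition}

The bound \eqref{almostmax} is one-sided. It suffices because, along a curve which leaves the line $x_*\cdot te$ and then returns to it, the positive and negative parts of the derivative of $u$ have nearly the same integral.

\begin{theorem}\label{maxdiff}
If $u\colon\Hn\to\R$ is $4$-Lipschitz and $(x_*,e)$ is almost maximal for $u$, then $u(y)-u(x_*)=o(d(x_*,y))$ as $y\to x_*$.
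\end{theorem}

\begin{proof}
Assume $u(x_*)=0$, and let $C$ denote absolute constants. Fix $0<\Delta\leq1/10$. Since $\partial_eu(x_*)=0$, there is $r>0$ such that
\begin{equation}\label{flat}
|u(x_*\cdot te)|\leq\Delta^3|t|\qquad\text{for }|t|\leq2r.
\end{equation}
Take $W$ from Definition \ref{defmax} for this $r$ and $\varepsilon=\Delta^2$. For a rational point $y\neq x_*$ put
\[s=d(x_*,y)/\Delta,\qquad S=(1+\Delta^2)s.\]
Suppose $y$ is so close to $x_*$ that $S\leq r$ and $W$ contains the ball of radius $2s$ about $x_*$. We will show that $|u(y)|\leq C\Delta\,d(x_*,y)$. This proves the theorem, since rational points are dense, $u$ is continuous and $\Delta$ is arbitrary.

Let $\gamma$ be given by Lemma \ref{bend} with $x=x_*$. Its speed is at most $3/2$, so $\gamma([-s,s])\subset N\cap W$ and $\varphi:=u\circ\gamma$ is $6$-Lipschitz. Let $h=\varphi'$ on $[-S,S]$ and $h=0$ elsewhere. By \eqref{flat},
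\begin{equation}\label{ends}
|\varphi(t)|\leq\Delta^3|t|\qquad\text{for }S\leq|t|\leq2r.
\end{equation}

\medskip
\emph{Difference quotients.} We claim that
\begin{equation}\label{rhoM}
\rho_r(\gamma(\tau))\leq Mh(\tau)+C\sqrt\Delta\qquad\text{for }|\tau|\leq s.
\end{equation}
Let $0<|t|\leq r$. If $|\tau+t|\leq S$, then $\varphi(\tau+t)-\varphi(\tau)=\int_\tau^{\tau+t}h$. Otherwise $|t|\geq S-s=\Delta^2s$, and by \eqref{ends} the two sides of this equality differ by
\[|\varphi(\tau+t)-\varphi(\pm S)|\leq2\Delta^3(s+|t|)\leq4\Delta|t|,\]
where the sign is that of $t$. In both cases
\[|\varphi(\tau+t)-\varphi(\tau)|\leq(Mh(\tau)+4\Delta)|t|.\]
Lemma \ref{drift} gives $|u(\gamma(\tau)\cdot te)-\varphi(\tau+t)|\leq24\sqrt{5\Delta}\,|t|$, and \eqref{rhoM} follows.

\medskip
\emph{Integration.} Let $\tau\in[-s,s]$ be a point where $\varphi$ is differentiable and $\gamma$ has no corner. The unit vector $v=\dot\gamma(\tau)/|\dot\gamma(\tau)|$ satisfies $|v-e|\leq10\Delta$, and $h(\tau)=|\dot\gamma(\tau)|\,\partial_vu(\gamma(\tau))$. By \eqref{almostmax}, \eqref{rhoM} and the inequality $(\alpha+\beta)^4\leq8(\alpha^4+\beta^4)$, the positive part of $h$ therefore satisfies
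\[h^+\leq12c\,(Mh)^4+C\Delta^2\qquad\text{almost everywhere on }[-s,s].\]
The rest of $[-S,S]$ has measure $2\Delta^2s$, and $|h|\leq6$. Hence \eqref{HL} and the choice of $c$ give
\[\int h^+\leq12c\,C_M\int h^4+C\Delta^2s\leq\frac14\int|h|+C\Delta^2s.\]
On the other hand, $|\int h|=|\varphi(S)-\varphi(-S)|\leq2\Delta^3S$ by \eqref{ends}. So
\[\int|h|=2\int h^+-\int h\leq\frac12\int|h|+C\Delta^2s,\]
which gives $\int|h|\leq C\Delta^2s$. We conclude that
\[|u(y)|=|\varphi(0)|\leq|\varphi(-S)|+\int|h|\leq C\Delta^2s=C\Delta\,d(x_*,y).\qedhere\]
\end{proof}

\section{Construction of an almost maximal pair}\label{construction}

It remains to find an almost maximal pair after an $\mathbb{H}$-linear perturbation.

\begin{proposition}\label{select}
If $f\colon\Hn\to\R$ is $1$-Lipschitz, then there is an $\mathbb{H}$-linear map $L$ such that $u=f-L$ is $4$-Lipschitz and has an almost maximal pair $(x_*,e)\in D^u(N)$.
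\end{proposition}

\begin{proof}
Put $\kappa=c/16$ and $\lambda_k=\kappa^42^{-5k-1}$ for $k\geq1$.

\medskip
\emph{The iteration.} Start with $A_1=N$ and $B_0=\Hn$. At stage $k\geq1$ make the following three choices.

\begin{enumerate}
\item On $D^f(A_k)$ consider the bounded function
\[J_k(x,v)=\partial_vf(x)-\sum_{1\leq j<k}2^{-j}(1-\langle v,e_j\rangle).\]
Choose $(x_k,e_k)\in D^f(A_k)$ such that $m_k:=J_k(x_k,e_k)$ satisfies
\[J_k\leq m_k+\lambda_k\quad\text{on }D^f(A_k),\qquad\text{and}\qquad m_k\geq m_{k-1}\quad\text{if }k>1.\]
The second requirement can be met because $(x_{k-1},e_{k-1})$ belongs to $D^f(A_k)$, and $J_k$ takes the value $m_{k-1}$ there.

\item Put $a_k=\partial_{e_k}f(x_k)$ and
\[Q_k(x,t)=\frac{f(x\cdot te_k)-f(x)}{t}-a_k.\]
Choose $r_k>0$ so that $x_k$ belongs to
\[G_k=\{x\colon|Q_k(x,t)|<2^{-k}\text{ whenever }0<|t|\leq r_k\}.\]
For $r>0$, let $G_k(r)$ be the larger set obtained by imposing this condition only for $r\leq|t|\leq r_k$. This range of $t$ is compact, so $G_k(r)$ is open.

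\item Choose an open ball $B_k$ about $x_k$ such that
\[\overline{B_k}\subset B_{k-1}\cap\bigcap_{j\leq k}\big(U_j\cap G_j(1/k)\big).\]
This is possible since the right side is open and contains $x_k$.
\end{enumerate}
Finally put $A_{k+1}=A_k\cap G_k\cap B_k$, which contains $x_k$.

The nested compact sets $\overline{B_k}$ have a common point $x_*$. By (3), $x_*$ belongs to $N$, to every $B_k$ and to every $G_k$.

\medskip
\emph{Convergence.} Let $l>k$. Then $(x_l,e_l)\in D^f(A_k)$ and $m_l\geq m_k$. Using $1-\langle v,e_k\rangle=\frac12|v-e_k|^2$ for unit vectors $v$, we find
\[2^{-k-1}|e_l-e_k|^2\leq J_k(x_l,e_l)-m_l\leq J_k(x_l,e_l)-m_k\leq\lambda_k.\]
Thus $|e_l-e_k|\leq\kappa^24^{-k}$. The same chain shows that
\[J_k(x_l,e_l)-m_k=a_l-a_k+\Big\langle e_l-e_k,\sum_{j<k}2^{-j}e_j\Big\rangle\]
lies in $[0,\lambda_k]$, so $|a_l-a_k|\leq\lambda_k+\kappa^24^{-k}\leq2\kappa2^{-k}$. Hence $e_k\to e$ and $a_k\to a$ for some $e$ and $a$ with $|e|=1$ and $|a|\leq1$. Define
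\[\xi=\sum_{j\geq1}2^{-j}e_j,\qquad b=a+\langle\xi,e\rangle,\qquad L(x)=\langle be-\xi,p(x)\rangle,\qquad u=f-L.\]
As $|\xi|\leq1$ and $|b|\leq2$, the function $u$ is $4$-Lipschitz.

Since $L(te)=ta$, Lemma \ref{drift} applied to the line $t\mapsto x\cdot te_k$ gives, for all $x$ and all $t\neq0$,
\begin{equation}\label{compare}
\Big|\frac{u(x\cdot te)-u(x)}{t}-Q_k(x,t)\Big|\leq6|e-e_k|^{1/2}+|a-a_k|\leq8\kappa2^{-k}\leq2^{-k-1}.
\end{equation}
Because $x_*\in G_k$ for every $k$, it follows that $\partial_eu(x_*)$ exists and equals $0$.

\medskip
\emph{Almost maximality.} The numbers $m_k$ increase to $a-1+\langle\xi,e\rangle=b-1$. All the penalty terms in $J_k$ are nonnegative, so for $(x,v)\in D^f(A_k)=D^u(A_k)$ we have
\[\partial_vf(x)-\sum_{j\geq1}2^{-j}(1-\langle v,e_j\rangle)\leq J_k(x,v)\leq b-1+\lambda_k.\]
That is, $\partial_vf(x)+\langle\xi,v\rangle\leq b+\lambda_k$. Subtracting $b\langle e,v\rangle$ and using $b\leq2$ gives
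\begin{equation}\label{level}
\partial_vu(x)\leq|v-e|^2+\lambda_k\qquad\text{for all }(x,v)\in D^u(A_k).
\end{equation}

Given $r,\varepsilon>0$, choose $K$ with $\lambda_K\leq\varepsilon$ and put
\[W=B_K\cap G_1(r)\cap\dots\cap G_K(r).\]
This is an open neighbourhood of $x_*$. Let $(x,v)\in D^u(N\cap W)$. If $x\in A_K$, then \eqref{almostmax} follows at once from \eqref{level}.

Otherwise $x\in A_k\setminus A_{k+1}$ for some $k<K$. Since $x\in B_K\subset B_k$, this means that $x\notin G_k$. But $x\in G_k(r)$, so $|Q_k(x,t)|\geq2^{-k}$ for some $t$ with $0<|t|<r$. By \eqref{compare}, $\rho_r(x)\geq2^{-k-1}$, and therefore
\[\lambda_k\leq c\,2^{-4k-4}\leq c\,\rho_r(x)^4.\]
Again \eqref{almostmax} follows from \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $f$ by a positive constant we may assume that it is $1$-Lipschitz. Take $L$, $u$ and $x_*\in N$ from Proposition \ref{select}. By Theorem \ref{maxdiff},
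\[f(y)-f(x_*)-L(x_*^{-1}\cdot y)=u(y)-u(x_*)=o(d(x_*,y))\qquad\text{as }y\to x_*.\]
So $f$ is Pansu differentiable at $x_*$. As noted at the start of Section \ref{curves}, $N$ can be taken to be Lebesgue null.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP87} J. M. Borwein and D. Preiss, \emph{A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. 303 (1987), 517--527.

\bibitem{CDPT07} L. Capogna, D. Danielli, S. Pauls and J. Tyson, \emph{An Introduction to the Heisenberg Group and the Sub-Riemannian Isoperimetric Problem}, Progress in Mathematics 259, Birkh\"auser, 2007.

\bibitem{DM11} M. Dor\'e and O. Maleva, \emph{A compact null set containing a differentiability point of every Lipschitz function}, Math. Ann. 351 (2011), 633--663.

\bibitem{DM12} M. Dor\'e and O. Maleva, \emph{A compact universal differentiability set with Hausdorff dimension one}, Israel J. Math. 191 (2012), 889--900.

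\bibitem{LPS19} E. Le Donne, A. Pinamonti and G. Speight, \emph{Universal differentiability sets and maximal directional derivatives in Carnot groups}, J. Math. Pures Appl. 121 (2019), 83--112.

\bibitem{LP00} J. Lindenstrauss and D. Preiss, \emph{A new proof of Fr\'echet differentiability of Lipschitz functions}, J. Eur. Math. Soc. 2 (2000), 199--216.

\bibitem{LPT10} J. Lindenstrauss, D. Preiss and J. Ti\v{s}er, \emph{Fr\'echet differentiability of Lipschitz functions via a variational principle}, J. Eur. Math. Soc. 12 (2010), 385--412.

\bibitem{LPT12} J. Lindenstrauss, D. Preiss and J. Ti\v{s}er, \emph{Fr\'echet Differentiability of Lipschitz Functions and Porous Sets in Banach Spaces}, Annals of Mathematics Studies 179, Princeton University Press, 2012.

\bibitem{Pan89} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

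\bibitem{PS17} A. Pinamonti and G. Speight, \emph{A measure zero universal differentiability set in the Heisenberg group}, Math. Ann. 368 (2017), 233--278. Lemma numbers refer to arXiv:1505.07986.

\bibitem{PS20} A. Pinamonti and G. Speight, \emph{Universal differentiability sets in Carnot groups of arbitrarily high step}, Israel J. Math. 240 (2020), 445--502.

\bibitem{Pre90} D. Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. 91 (1990), 312--345.

\bibitem{PrS15} D. Preiss and G. Speight, \emph{Differentiability of Lipschitz functions in Lebesgue null sets}, Invent. Math. 199 (2015), 517--559.

\bibitem{Ste70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Zah46} Z. Zahorski, \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

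\end{thebibliography}

\end{document}
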